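# Engineering two-dimensional Abelian and non-Abelian anyons by multicolor lattice-depth modulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a global multicolor modulation of the lattice depth can turn fermionic atoms into two-dimensional anyons at any filling. The new ingredient is one pinned, statically dressed atom per site. At first order, the modulation attaches to each hop an arbitrary operator on the two adjacent pinned atoms. The error on local observables is bounded uniformly in system size and filling. In a conserved sector, the resulting Hamiltonians are exactly the multi-component anyon-Hubbard model with any rational braiding angle, or the hard-core gas of any anyon of any unitary braided fusion category. Three internal levels suffice for the exchange angle $\pi/3$, and sixteen for Fibonacci anyons.

---

Periodic driving gives ultracold atoms tunneling processes that static lattices lack [1]. In particular, the tunneling phase can be made to depend on the site occupations. In one dimension (1D) such a phase amounts to a change of statistics, described by the anyon-Hubbard model (AHM) [2].

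Building on occupation-resolved assisted tunneling [3], Cardarelli, Greschner and Santos showed that three colors in the depth of a tilted lattice yield a two-component AHM [4]. The bosonic version has been realized with two atoms [5]. Their mapping is Abelian, requires low filling, and applies only in 1D [6]. Recent proposals reach larger particle numbers, using transmons with at most two particles per site [7] or Raman dressing at small statistical angle [8]. These, like recent multi-component extensions [9], remain Abelian and one-dimensional. In two dimensions (2D), density-dependent fields have been proposed for flux attachment [10], anyons may arise as excitations of superexchange models [11], and a few anyons have been braided by gate sequences [12]. Local Hamiltonians for mobile anyons can be written with multi-spin couplings [13]. We know of no driven-lattice scheme that yields the 2D anyon gas itself [14] with freely chosen statistics and filling.

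In this Letter we give such a scheme. As in a proposal for $\mathbb Z_2$ gauge fields [15], mobile fermions interact on site with pinned atoms. We show that the depth modulation then controls separately every matrix element of an operator-valued hopping. We use this control to remove the three restrictions of Ref. [4]: low filling, one dimension, and Abelian statistics. All proofs are in the Supplementary Material (SM).

***Effective Hamiltonian.—*** Occupation-dependent phases of finite range cannot produce braid statistics. To see this, exchange two identical atoms using a T-shaped path with long arms $a,b,c$, through the moves $a\to c$, $b\to a$, $c\to b$ [16]. Every bond is crossed once in each direction by an isolated atom, so all phases cancel. The lattice must therefore keep a record of the atoms that have passed.

We take an open $L_x\times L_y$ square lattice with sublattices $A$ and $B$, and set $\hbar=1$. The mobile atoms, or *carriers*, are fermions $c_{r\sigma}$ with $\mathcal N\ge1$ components and site occupation $n_r=\sum_\sigma n_{r\sigma}$. Each site also holds a pinned atom, the *memory*, with $d\ge3$ internal states $|1),\dots,|d)$. Uniform radio-frequency fields couple these states in a ladder. In their rotating frame,

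$$
h(z)=z\,|1)(1|+\sum_{j=2}^d\epsilon_j|j)(j|+\sum_{j=1}^{d-1}R_j\big[\,|j)(j+1|+\mathrm{H.c.}\big],\qquad R_j>0. \tag{1}
$$

The state $|1)$ has a checkerboard light shift $\lambda_r\in\{\lambda_A,\lambda_B\}$. Its interaction with a carrier differs by $v\neq0$ from that of the other states. With a tilt $\boldsymbol\Delta$ and $\mathcal H_{\rm int}=\frac12\sum_rn_r(n_r-1)$,

$$
\mathcal H(t)=-J(t)\sum_{\langle rr'\rangle,\sigma}\big(c^\dagger_{r'\sigma}c_{r\sigma}+\mathrm{H.c.}\big)+U\mathcal H_{\rm int}+\sum_r\big[\boldsymbol\Delta\!\cdot\! r\;n_r+h_r(\lambda_r+vn_r)\big]. \tag{2}
$$

As in Ref. [4], we work in a single band and let the depth modulation act only through $J(t)$, which is the same on all bonds.

Let $E_k(z)$ and $\psi_k(z)$, $k=0,\dots,d-1$, be the ordered eigenvalues and the real eigenvectors of $h(z)$. We write $|k\rangle$ for the dressed state $\psi_k(\lambda_r+vn_r)$. A hop changes the dressed basis on two sites, and can therefore change both memories.

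A *channel* $s$ is a hop from $r\in A$ to $r+\mu$, with $\mu\in\{\pm\hat x,\pm\hat y\}$. The carrier leaves $n$ others behind and joins $m$, while the two memories change as $k\to k'$ and $l\to l'$. We keep a small part $\tilde U$ of $U$ as the effective interaction. The frequency and the overlap factor of the channel are

$$
\begin{aligned}
\Omega_s&=\boldsymbol\Delta\cdot\mu+(U-\tilde U)(m-n)+F_m^{l'l}(\lambda_B)-F_n^{kk'}(\lambda_A),\\
M_s&=m_m^{l'l}(\lambda_B)\,m_n^{kk'}(\lambda_A),
\end{aligned}\tag{3}
$$

where

$$
F_n^{kl}(\lambda)=E_k(\lambda+nv+v)-E_l(\lambda+nv),\qquad m_n^{kl}(\lambda)=\langle\psi_k(\lambda+nv+v)|\psi_l(\lambda+nv)\rangle .
$$

No $M_s$ vanishes. Moreover, for almost all values of the static parameters, the $|\Omega_s|$ are nonzero and pairwise distinct (SM II A). Each channel can thus be given its own color. For arbitrary complex numbers $G_s$ we choose

$$
J(t)=J_0+2\bar J\sum_s\mathrm{Re}\Big[\frac{G_s}{M_s}e^{-i\Omega_st}\Big],\qquad 2\bar J\sum_s\Big|\frac{G_s}{M_s}\Big|<J_0 . \tag{4}
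$$

We go to the interaction picture of all on-site terms except $\tilde U\mathcal H_{\rm int}$, which leaves every $n_{r\sigma}$ unchanged. The time-independent part of the Hamiltonian is then

$$
\mathcal H_{\rm eff}=-\bar J\sum_{r\in A,\mu,\sigma}\Big[c^\dagger_{r+\mu,\sigma}\,G_\mu(n_r,n_{r+\mu})\,c_{r\sigma}+\mathrm{H.c.}\Big]+\tilde U\mathcal H_{\rm int}. \tag{5}
$$

Here $\langle k'l'|G_\mu(n,m)|kl\rangle=G_s$. The $G_\mu(n,m)$ are therefore *arbitrary* operators on the two memories of a bond, at the cost of one color per nonzero matrix element.

The low-filling condition of Ref. [4] arises because the hops with $(n,m)=(0,0)$ and $(1,1)$ share a frequency. Here they are resolved. With all memories kept in one level, eight colors already give the two-component 1D AHM at every angle and filling.

***Non-equilibrium dynamics.—*** Let $\delta$ be the smallest nonzero number among the $|\Omega_s|$ and $|\Omega_s\pm\Omega_{s'}|$, and let $|\tilde U|\le J_0$. Consider an observable $O$ of even fermion parity on a set $Y$ of sites. Its exact evolution $O(t)$ in the interaction picture and its evolution $O_{\rm eff}(t)$ under Eq. (5) satisfy (SM II B)

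$$
\|O(t)-O_{\rm eff}(t)\|\le C\,|Y|\,\|O\|\,\frac{J_0}{\delta}\,(1+J_0t)^3 . \tag{6}
$$

The constant $C$ depends only on $d$ and $\mathcal N$. The bound holds for every lattice size, filling and initial state, and the colors need not be commensurate. If $J_0$, $\bar J$ and $\tilde U$ are reduced by a common factor, the error at fixed $\bar Jt$ vanishes linearly in that factor.

***Two-dimensional anyon-Hubbard model.—*** Let $\omega=e^{i\vartheta}$, with $\vartheta=2\pi p/q$ and $p,q$ coprime. Let $N_r^<$ and $N_r^>$ count the carriers in the row of $r$ that lie strictly to its left and strictly to its right. In a string gauge, lattice anyons [17] are described by

$$
\mathcal H_{\rm AHM}=-\bar J\sum_{r,\sigma}\Big[c^\dagger_{r+\hat x,\sigma}\,\omega^{n_r}c_{r\sigma}+c^\dagger_{r+\hat y,\sigma}\,\omega^{N^<_{r+\hat y}-N^>_r}c_{r\sigma}+\mathrm{H.c.}\Big]+\tilde U\mathcal H_{\rm int}. \tag{7}
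$$

For one row and $\mathcal N=2$, this is the two-component AHM of Ref. [4] in terms of $f_{r\sigma}=\omega^{-N_r^<}c_{r\sigma}$.

To read off the statistics in 2D, give the site $(x,y)$ the height $y+\varepsilon x$, with $\varepsilon>0$ small. A particle that rises past the height of another acquires $\omega$ if it passes on the right, and $\omega^{-1}$ if it passes on the left. Any braid of noncoinciding particles thus acquires $\omega^w$, where $w$ is its signed number of crossings. Including the fermionic sign, the exchange angle is $\theta=\pi+\vartheta$ at every distance.

Although Eq. (7) is nonlocal, it is contained in Eq. (5). We use $q$ memory levels, with $Z|k\rangle=\omega^k|k\rangle$ and $X|k\rangle=|k+1 \bmod q\rangle$, and engineer

$$
\mathcal H_q=-\bar J\sum_{r,\sigma}\Big[c^\dagger_{r+\hat x,\sigma}\,Z_rX_{r+\hat x}\,c_{r\sigma}+c^\dagger_{r+\hat y,\sigma}\,X_{r+\hat y}Z^\dagger_{r+\hat y}\,c_{r\sigma}+\mathrm{H.c.}\Big]+\tilde U\mathcal H_{\rm int}. \tag{8}
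$$

This takes $4q^2\mathcal N^2$ colors, whatever the lattice size. To the plaquette with lower left corner $r$ we assign

$$
S_r=\omega^{-n_r-n_{r+\hat x}}\;Z_r\,X_{r+\hat x}\,Z^\dagger_{r+\hat x+\hat y}\,X^\dagger_{r+\hat y}. \tag{9}
$$

The following holds for every particle number and every $\tilde U$ (SM I A).

*The $S_r$ commute with each other and with $\mathcal H_q$, and every pattern of eigenvalues $S_r=\omega^{\varphi_r}$ occurs. In the corresponding sector, $\mathcal H_q$ is unitarily equivalent to $q^{L_x+L_y-1}$ copies of $\mathcal H_{\rm AHM}$ with an additional static flux $\vartheta\varphi_r$ through each plaquette. The equivalence leaves all $n_{r\sigma}$ unchanged.*

The sector $S_r=1$ is therefore exactly Eq. (7), and an image of the carriers is an image of the anyons. Every $\theta\in\pi\mathbb Q$ can be reached. For $q=3$ one obtains $\theta=\pm\pi/3$, the angle of Laughlin quasiholes.

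The memory part of Eq. (9) is the $\mathbb Z_q$ plaquette operator of Ref. [18]. The algebra of Eq. (8) is related to local encodings of fermions and to their $\mathbb Z_q$ generalizations [19,20]. In our scheme the four-body operator never has to be engineered, since it is a constant of motion of first-order hopping.

***Flux sectors.—*** The initial state fixes the sector. Suppose the carriers start in a Fock state and all memories in $|0\rangle$. All density correlations are then exactly those of anyons averaged over independent, uniformly distributed $\mathbb Z_q$ fluxes. The fractional statistics thus needs no entangled initial state. The flux-free sector is reached from the same product state with $O(L_xL_y)$ local gates (SM I B).

***Non-Abelian anyons.—*** Let $\tau$ be an anyon type in a unitary braided fusion category. Hard-core anyons on a set $P$ of $N$ sites, with total charge $\kappa$, have a fusion space $\mathcal V(P)\cong\mathrm{Hom}(\kappa,\tau^{\otimes N})$. Moving one of them along a bond $e$ to an empty site is a unitary map $b_e$, and closed sequences of moves give the braid matrices. Their tight-binding Hamiltonian on $\bigoplus_P\mathcal V(P)$ is [14]

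$$
\mathcal H_\tau=-\bar J\sum_e\big(b_e+b_e^\dagger\big). \tag{10}
$$

We consider the square lattice, with coordination $\zeta=4$, or the honeycomb lattice, with $\zeta=3$, obtained by setting one $G_\mu$ to zero. Define

$$
D_n=\sum_{a_1,\dots,a_\zeta}\dim\mathrm{Hom}\big(\tau^{\otimes n},a_1\otimes\dots\otimes a_\zeta\big),\qquad n=0,1, \tag{11}
$$

where each $a_i$ runs over all anyon types. We prove the following in SM I C.

*For $\mathcal N=1$ and $d\ge2\max(D_0,D_1)$ there are matrices $G_\mu$, independent of the lattice size, with this property: for every $N$ and $\kappa$, $\mathcal H_{\rm eff}$ has an invariant subspace on which it is unitarily equivalent to $\mathcal H_\tau$, with the anyons located at the carriers.*

Each memory stores one vertex of a string net with a tail [21]. Moving the tail involves only two vertices, and hence has the form allowed by Eq. (5). The factor 2 in $d$ serves only to cancel the fermionic sign of the carriers.

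For Fibonacci anyons on the honeycomb lattice, $(1+\tau)^3=5+8\tau$ gives $D_0=5$ and $D_1=8$. Sixteen levels suffice, or eight if an extra sign per exchange is accepted.

***Outlook.—*** One global waveform, acting on atoms with on-site interactions only, thus generates 2D anyon gases at any filling, with Abelian or non-Abelian statistics.

The cost is the number of colors and the resulting slow dynamics. For $q=3$ and $\mathcal N=1$ there are 36 colors, and overlaps $|M_s|\approx1/3$ would limit $\bar J$ to about $J_0/200$. Equation (6) is an asymptotic guarantee within model (2), and does not establish that a large sample is within present coherence times. The anyon sectors are conserved by $\mathcal H_{\rm eff}$ but are not protected by a gap. We have also not constructed a preparation sequence for the non-Abelian sector.

A first test needs only a T-junction of four sites with two carriers. The three bonds apply $1$, $X$ and $Z$ to a three-level central memory, which takes nine colors. The six carrier configurations form a ring threaded by the exchange angle. Its energies $-2\bar J\cos[(\theta+2\pi j)/6]$, $j=0,\dots,5$, directly reveal $|\theta|=\pi/3$.

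---

# Supplementary Material

## I. Anyon mappings

### A. Abelian anyons

Let $\mathsf x_r$ and $\mathsf y_r$ be the oriented bonds from $r$ to $r+\hat x$ and to $r+\hat y$. A hop along $e$ changes the occupation vector $\mathbf n$ to $\mathbf n+\partial e$. In Eq. (8) it applies the memory operator

$$
u_{\mathsf x_r}=Z_rX_{r+\hat x},\qquad u_{\mathsf y_r}=X_{r+\hat y}Z^\dagger_{r+\hat y}.
$$

In Eq. (7) it carries the phase $\omega^{\alpha_e(\mathbf n)}$. In terms of the occupations before the hop,

$$
\alpha_{\mathsf x_r}=n_r-1,\qquad \alpha_{\mathsf y_r}=N^<_{r+\hat y}-N^>_r .
$$

We extend these affine functions to all integer vectors $\mathbf n$. On an auxiliary space with orthonormal basis $|\mathbf n\rangle$, tensored with the memories, define the unitaries

$$
V_e\,|\mathbf n\rangle\otimes\xi=\omega^{-\alpha_e(\mathbf n)}\,|\mathbf n+\partial e\rangle\otimes u_e\xi . \tag{S1}
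$$

*The $V_e$ commute.* Put $\beta(e,f)=\alpha_e(\mathbf n+\partial f)-\alpha_e(\mathbf n)$, which does not depend on $\mathbf n$. Then $V_eV_f=V_fV_e$ is equivalent to

$$
u_eu_f=\omega^{\beta(e,f)-\beta(f,e)}\,u_fu_e . \tag{S2}
$$

The definitions give

$$
\begin{aligned}
\beta(\mathsf x_r,\mathsf x_{r'})&=\delta_{r,r'+\hat x}-\delta_{r,r'},\\
\beta(\mathsf x_r,\mathsf y_{r'})&=\delta_{r,r'+\hat y}-\delta_{r,r'},\\
\beta(\mathsf y_{r'},\mathsf x_r)&=-\delta_{r+\hat x,r'+\hat y}-\delta_{r,r'}.
\end{aligned}
$$

Further, $\beta(\mathsf y_r,\mathsf y_{r'})$ equals $1$ if $r\ne r'$ lie in the same row. It equals $-1$ if they lie in adjacent rows with the upper one strictly to the left, and it vanishes otherwise. It is therefore symmetric in $r$ and $r'$.

It follows that the exponent in Eq. (S2) is $1$ for the ordered pairs

$$
(\mathsf x_r,\mathsf x_{r-\hat x}),\qquad(\mathsf x_r,\mathsf y_{r-\hat y}),\qquad(\mathsf x_{r-\hat x},\mathsf y_{r-\hat y}).
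$$

It is $-1$ for the reversed pairs and zero otherwise. These are also the only pairs of distinct bonds whose $u$'s act on a common memory. Their factors at $r$ are $(Z,X)$, $(Z,XZ^\dagger)$ and $(X,XZ^\dagger)$. Since $ZX=\omega XZ$, each such pair $(g,g')$ obeys $gg'=\omega g'g$. This proves Eq. (S2).

Hence $V(\gamma)=\prod_eV_e^{\gamma_e}$ is well defined for every integer combination $\gamma$ of bonds, and $V(\gamma+\gamma')=V(\gamma)V(\gamma')$.

*Plaquettes.* Move a particle counterclockwise around a plaquette, starting at its lower left corner $r$. The memory operators multiply to

$$
u^\dagger_{\mathsf y_r}u^\dagger_{\mathsf x_{r+\hat y}}u_{\mathsf y_{r+\hat x}}u_{\mathsf x_r}=\omega^{-1}Z_rX_{r+\hat x}Z^\dagger_{r+\hat x+\hat y}X^\dagger_{r+\hat y}.
$$

In the signed sum of the $\alpha_e$, the horizontal bonds contribute $n_r-1-n_{r+\hat y}$ and the vertical bonds contribute $n_{r+\hat y}+n_{r+\hat x}$. Thus $V$ of the plaquette boundary equals $S_r$ of Eq. (9).

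The $S_r$ therefore commute with each other and with all $V_e$. The latter property reads $S_r(\mathbf n+\partial e)\,u_e=u_e\,S_r(\mathbf n)$, which gives $[S_r,\mathcal H_q]=0$.

*The equivalence.* Fix a spanning tree of the lattice and a reference configuration $\mathbf n^0$ with $N$ particles. For every $\mathbf n$ with the same total, there is a unique integer combination $\gamma_{\mathbf n}$ of tree bonds with $\partial\gamma_{\mathbf n}=\mathbf n-\mathbf n^0$. Define a memory unitary $W(\mathbf n)$ by

$$
V(\gamma_{\mathbf n})\,|\mathbf n^0\rangle\otimes\xi=|\mathbf n\rangle\otimes W(\mathbf n)\xi .
$$

The combination $C_e=e+\gamma_{\mathbf n}-\gamma_{\mathbf n+\partial e}$ is the cycle that closes $e$ through the tree. It does not depend on $\mathbf n$. Let $\ell_e$ be the memory operator by which $V(C_e)$ acts at $\mathbf n^0$. Every cycle is a sum of plaquettes, so $\ell_e$ is a product of powers of the commuting operators $S_r(\mathbf n^0)$. The identity $V_eV(\gamma_{\mathbf n})=V(\gamma_{\mathbf n+\partial e})V(C_e)$ becomes

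$$
W(\mathbf n+\partial e)^\dagger\,u_e\,W(\mathbf n)=\omega^{\alpha_e(\mathbf n)}\,\ell_e . \tag{S3}
$$

Now return to the physical space. Let $\Pi_{\mathbf n}$ project on the site occupations $\mathbf n$, and set $\mathcal W=\sum_{\mathbf n}\Pi_{\mathbf n}\otimes W(\mathbf n)$. This unitary commutes with all $n_{r\sigma}$, and $\mathcal W^\dagger S_r\mathcal W=S_r(\mathbf n^0)$.

By Eq. (S3), $\mathcal W^\dagger\mathcal H_q\mathcal W$ is $\mathcal H_{\rm AHM}$ with the hop along $e$ multiplied by $\ell_e$. In a joint eigenspace of the $S_r(\mathbf n^0)$ the $\ell_e$ are numbers, that is, static Peierls phases. Their oriented product around a plaquette is the eigenvalue $\omega^{\varphi_r}$. If all $\varphi_r$ vanish, all $\ell_e$ equal 1.

*Multiplicity.* We have $S_r^q=1$. Consider a product $\prod_rS_r^{j_r}$ in which not all $j_r$ vanish modulo $q$, and choose $r$ in the highest row with $j_r\ne0$. The product shifts the memory at $r+\hat y$ by $-j_r$. All its diagonal elements in the $Z$ basis therefore vanish, and so does its trace.

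There are $N_p=(L_x-1)(L_y-1)$ plaquettes. The projector on a given eigenvalue pattern is

$$
\prod_r\frac1q\sum_{j=0}^{q-1}\big(\omega^{-\varphi_r}S_r\big)^j. \tag{S4}
$$

Its trace over the memories is $q^{L_xL_y-N_p}=q^{L_x+L_y-1}$ for every pattern. This completes the proof.

### B. Flux sectors

Take a carrier Fock state with all memories in $|0\rangle$. Only the identity term of Eq. (S4) has a nonzero expectation value, so every flux pattern has probability $q^{-N_p}$. Density observables commute with the $S_r$, and $\mathcal W$ preserves the carrier Fock state. Their expectation values are therefore the uniform average over flux patterns stated in the main text.

To reach $S_r=1$, apply $q^{-1/2}\sum_jS_r^j$ to each plaquette, row by row from the bottom, as in sequential preparations of the toric code [22]. When plaquette $r$ is treated, the memory at $r+\hat y$ has been acted on only by powers of $Z$, so it is still in $|0\rangle$. On such a state the operation equals a unitary circuit: a one-site gate that prepares

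$$
q^{-1/2}\sum_j\omega^{-j(n_r+n_{r+\hat x})}\,|{-j}\rangle
$$

at $r+\hat y$, followed by three gates controlled by that memory. Since the $S_r$ commute, the final state has $S_r=1$ everywhere.

### C. Non-Abelian anyons

We use two standard properties of the graphical calculus of a unitary braided fusion category [20,23].

**(a)** Ribbon diagrams in a ball with fixed labeled endpoints, modulo isotopy and the local relations of the category, form the fusion space of those labels. With the trace inner product, moving the endpoints along the boundary acts unitarily.

**(b)** Cut a ball in two by a disk. Take a diagram in each half with a single ribbon of type $a$ ending on the disk, glue them, and multiply by $\sqrt{\dim a}$, where $\dim a$ is the quantum dimension. The direct sum of these maps over $a$ is a unitary onto the space of the whole ball. This is the decomposition $\bigoplus_a\mathrm{Hom}(y,a)\otimes\mathrm{Hom}(a,y')\cong\mathrm{Hom}(y,y')$.

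*Target model.* Draw the lattice, assumed connected, on the top face of a slab. The space $\mathcal V(P)$ consists of the diagrams in the slab with a $\tau$ ribbon ending at each site of $P$ and a $\kappa$ ribbon starting on the bottom face. The ribbon ends are kept parallel to $\hat x$. The map $b_e:\mathcal V(P)\to\mathcal V(P')$ slides one endpoint along $e$. It is unitary by (a).

*Memory states.* Thicken the lattice into a network of bars just below the top face, and cut each bar at its midpoint. Each site then owns a ball with $\zeta$ legs, which we orient from $A$ to $B$.

For $n=0,1$, let $\mathcal M_n$ be the direct sum, over all leg labels, of the diagram spaces of this ball with $n$ endpoints of type $\tau$ at the site. Its dimension is $D_n$ on both sublattices, because the sum in Eq. (11) is invariant under dualizing the labels. We embed $\mathcal M_n$ isometrically in $\mathbb C^{\max(D_0,D_1)}$, and use it as the memory space of a site with $n$ carriers.

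Let $\mathcal A(P)$ be the subspace with carriers at $P$ in which the two labels on every bond agree. Legs that leave the lattice carry the trivial label, except for one fixed leg, which is continued straight down as the $\kappa$ ribbon.

*Hopping matrices.* The two site balls of a bond $e$ form one larger ball. Fix the labels of its outer legs. By (b), gluing is a unitary $g$ from the two-site states with matching labels on $e$, and a carrier on the first site only, onto the diagrams in the larger ball. Let $g'$ be the same map with the carrier on the second site. Let $t_e$ slide the $\tau$ endpoint along $e$ on this ball. We set

$$
\Gamma_e=g'^\dagger\,t_e\,g \tag{S5}
$$

for each choice of outer labels, and $\Gamma_e=0$ on the orthogonal complement of these states.

The matrix $\Gamma_e$ acts on two memories and depends only on the direction $\mu$ of the bond. It preserves the outer labels. By (a) and (b), it maps $\mathcal A(P)$ unitarily onto $\mathcal A(P')$.

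*Invariant subspace.* Define $\mathcal E_P:\mathcal A(P)\to\mathcal V(P)$ by gluing along all bonds, with the weight $\sqrt{\dim a}$ on each, and reading the result as a diagram in the slab. The bond $e$ may be glued first, and the slide takes place within its ball. Hence

$$
\mathcal E_{P'}\,\Gamma_e=b_e\,\mathcal E_P . \tag{S6}
$$

The map $\mathcal E_P$ is surjective. To see this, give the trivial label to all bonds outside a spanning tree. The site balls glued along the tree form a single ball, and repeated use of (b) yields every diagram in it. With the $\kappa$ leg attached, this ball contains all endpoints, and any diagram in the slab can be pushed into it.

It follows that

$$
I_P=\mathcal E_P^\dagger\big(\mathcal E_P\mathcal E_P^\dagger\big)^{-1/2}
$$

is an isometry from $\mathcal V(P)$ into $\mathcal A(P)$. Since $\Gamma_e$ and $b_e$ are unitary, Eq. (S6) gives $\mathcal E_{P'}=b_e\mathcal E_P\Gamma_e^\dagger$, and so $I_{P'}=\Gamma_eI_Pb_e^\dagger$. Therefore

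$$
\Gamma_eI_P=I_{P'}b_e,\qquad \Gamma_e^\dagger I_{P'}=I_Pb_e^\dagger . \tag{S7}
$$

If the carriers were hard-core bosons with hopping matrices $\Gamma_e$, the range of $\bigoplus_PI_P$ would thus be invariant, and the Hamiltonian on it would be $\mathcal H_\tau$.

*Fermionic sign.* Tensor each memory with a two-level factor. Take the hopping matrix $\Gamma_e\otimes u_e$, with $u_e$ from Sec. I A for $q=2$, using adjoints for reversed bonds. The unitary $\mathcal W$ is diagonal in the occupations and acts only on the new factors, so it commutes with the $\Gamma_e$.

In the sector $S_r=1$, $\mathcal W$ turns the remaining part of each hop into the corresponding term of Eq. (7) with $\omega=-1$. For $\mathcal N=1$ these terms are the Jordan–Wigner form of hard-core boson hopping, with the sites ordered row by row. Equation (S7) then completes the proof.

## II. Derivation of the effective model

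### A. Resolution of the channels

*Overlaps.* Since all $R_j$ are nonzero, the eigenvalue equation of $h(z)$ determines an eigenvector recursively from its first component. Thus $(1|\psi_k(z)\rangle\ne0$, and all eigenvalues are simple. From $h(z+v)-h(z)=v|1)(1|$ we obtain

$$
\big[E_k(z+v)-E_l(z)\big]\,\langle\psi_k(z+v)|\psi_l(z)\rangle=v\,\langle\psi_k(z+v)|1)\,(1|\psi_l(z)\rangle\neq0 .
$$

Hence $M_s\neq0$ for every channel.

*Frequencies.* Fix $U$ and $\tilde U$. Because the eigenvalues are simple, each $\Omega_s$ is real analytic in $(\boldsymbol\Delta,\lambda_A,\lambda_B,v,\epsilon_j,R_j)$ on the connected domain $R_j>0$. A real analytic function that is not identically zero vanishes only on a set of measure zero. It therefore suffices to show that $\Omega_s+\Omega_{s'}$ never vanishes identically, and that $\Omega_s-\Omega_{s'}$ does so only for $s=s'$.

Suppose that $\Omega_s\pm\Omega_{s'}\equiv0$. By continuity this also holds when all $R_j=0$. There we choose $\epsilon_2<\dots<\epsilon_d$ and $v>\epsilon_d-\epsilon_2$. The $E_k(z)$ are now the numbers $z,\epsilon_2,\dots,\epsilon_d$ in increasing order. Thus $dE_k/dz=\chi_k(z)$, where $\chi_0,\dots,\chi_{d-1}$ are the indicator functions of the $d$ intervals into which the $\epsilon_j$ divide the real line.

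Denote the $A$-site data of $s$ and $s'$ by $(n,k,k')$ and $(\bar n,\bar k,\bar k')$. Differentiating with respect to $\lambda=\lambda_A$ gives, away from finitely many points,

$$
\chi_k(\lambda+nv+v)-\chi_{k'}(\lambda+nv)\pm\big[\chi_{\bar k}(\lambda+\bar nv+v)-\chi_{\bar k'}(\lambda+\bar nv)\big]=0 .
$$

By the choice of $v$, terms with different shifts jump at different points. The terms with any given shift must therefore add up to a constant. A single $\chi_k$ is not constant, so the largest shift must occur twice, which means $n=\bar n$.

Then $\chi_k\pm\chi_{\bar k}$ and $\chi_{k'}\pm\chi_{\bar k'}$ are both constant. For $d\ge3$ this is impossible with the plus sign. With the minus sign it forces $k=\bar k$ and $k'=\bar k'$. Differentiating with respect to $\lambda_B$ shows in the same way that the $B$-site data agree. What remains is $\boldsymbol\Delta\cdot(\mu-\mu')\equiv0$, so $s=s'$.

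### B. Error bound

In the dressed basis and the interaction picture, the hop in channel $s$ has amplitude $-J(t)M_se^{i\Omega_st}$. With Eq. (4), its constant part is $-\bar JG_s$, and all other parts oscillate at frequencies of modulus at least $\delta$. Thus, exactly,

$$
\tilde{\mathcal H}(t)=\mathcal H_{\rm eff}+\sum_e\dot K_e(t).
$$

Here $K_e$ is an even Hermitian operator on the bond $e$, obtained by integrating each oscillating exponential.

Let $\eta=J_0/\delta$. We may assume $\eta\le1$, since Eq. (6) is otherwise trivial. From $|M_s|\le1$ and the amplitude condition in Eq. (4), the local terms of $\mathcal H_{\rm eff}$ and the $\dot K_e$ have norm $O(J_0)$, and $\|K_e\|=O(\eta)$. All constants depend only on $d$ and $\mathcal N$.

Bonds with the same $\mu$ are disjoint. Hence $Q(t)=\prod_\mu\prod_{e\in\mu}e^{-iK_e(t)}$ is a circuit of depth four, whose gates are within $O(\eta)$ of the identity. Conjugation by $Q$, or by part of it, enlarges the support of a local term by at most four lattice spacings, and changes the term by a relative amount $O(\eta)$. In addition,

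$$
-ie^{iK_e}\partial_te^{-iK_e}=-\dot K_e+O(\eta J_0).
$$

The oscillating terms therefore cancel to leading order:

$$
Q^\dagger\tilde{\mathcal H}Q-iQ^\dagger\dot Q=\mathcal H_{\rm eff}+\sum_e\mathcal R_e(t),\qquad\|\mathcal R_e\|=O(\eta J_0). \tag{S8}
$$

Each $\mathcal R_e$ is even and supported within a fixed distance of $e$. The exact propagator is $Q(t)\,\mathcal U(t)\,Q(0)^\dagger$, where $\mathcal U$ is generated by Eq. (S8).

We use the Lieb–Robinson bound for finite-range even fermionic interactions [24]. For an even operator $T_e$ supported within a fixed distance of $e$, it states that

$$
\|[T_e,O_{\rm eff}(t)]\|\le C_1\|T_e\|\,\|O\|\,\min\big\{1,\;e^{C_2J_0t-\mathrm{dist}(e,Y)}\big\}.
$$

Summing over the bonds of the 2D lattice gives

$$
\sum_e\|[T_e,O_{\rm eff}(t)]\|\le C_3\,|Y|\,\|O\|\,(1+J_0t)^2\max_e\|T_e\| . \tag{S9}
$$

By the triangle inequality, $\|O(t)-O_{\rm eff}(t)\|$ is at most the sum of three terms, which obey

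$$
\begin{aligned}
\|Q(t)^\dagger OQ(t)-O\|&\le\sum_e\|[K_e(t),O]\|,\\
\|\mathcal U(t)^\dagger O\,\mathcal U(t)-O_{\rm eff}(t)\|&\le\int_0^t\!dt'\sum_e\|[\mathcal R_e(t'),O_{\rm eff}(t-t')]\|,\\
\|Q(0)O_{\rm eff}(t)Q(0)^\dagger-O_{\rm eff}(t)\|&\le\sum_e\|[K_e(0),O_{\rm eff}(t)]\| .
\end{aligned}
$$

The first and third lines follow by telescoping over the gates, and the second is Duhamel's formula. By Eq. (S9), the three terms are bounded by a constant times $|Y|\,\|O\|$ times $\eta$, $\eta J_0t(1+J_0t)^2$ and $\eta(1+J_0t)^2$, respectively. Their sum gives Eq. (6).
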